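\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\dd}{\partial}
\newcommand{\meas}{\operatorname{meas}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the Boyarchenko--Levendorskii theorem]
{A short proof of the Boyarchenko--Levendorskii theorem on
Schr\"odinger operators with polynomial fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the general theorem of Boyarchenko and
Levendorskii on the eigenvalue asymptotics of a Schr\"odinger operator
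with degenerate polynomial magnetic and electric fields. The counting
function is written exactly as an integral of one semicontinuous function
on a finite dimensional cone, and the eigenfunctions are localized by
means of the $L^1$ norm of the heat kernel. No partition of unity, boundary
value problem or earlier eigenvalue estimate is used. The same lemmas give
the formulas of these authors in the strong degeneration case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Consider in $L^2(\R^n)$ the Schr\"odinger operator
\begin{equation}\label{e:H}
H=-\sum_{j=1}^n\bigl(\dd_j+ia_j(x)\bigr)^2+V(x),
\end{equation}
where $V\ge0$ and the entries $b_{jk}=\dd_ka_j-\dd_ja_k$ of the magnetic
tensor $B$ are real polynomials. Denote by $N(\la,H)$, or $N(\la)$, the
rank of the spectral projection $\Pi_\la=\mathbf 1_{[0,\la]}(H)$. For
fields of regular growth, the expected leading term of $N(\la)$ is
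$F(\la,\R^n)$, where
\begin{gather*}
F(\la,U)=\int_U\nu_{B(x)}\bigl(\la-V(x)\bigr)\,dx,\\
\nu_B(s)=(2\pi)^{r-n}|v_{n-2r}|\,b_1\cdots b_r
\sum_{m_1,\dots,m_r\ge0}\Bigl(s-\sum_{j=1}^r(2m_j+1)b_j\Bigr)_+^{n/2-r},
\end{gather*}
and $b_1,\dots,b_r$ are the positive eigenvalues of $iB$. This is Weyl's
formula if $B=0$, and Colin de Verdi\`ere's formula \cite{CdV} if $V=0$.

\subsection{}
When the fields do not grow in all directions, their derivatives have to be
taken into account. Put
\[
\Psi^*(x)=\sum_\alpha|\dd^\alpha V(x)|^{1/(|\alpha|+2)}
+\sum_{\alpha,j,k}|\dd^\alpha b_{jk}(x)|^{1/(|\alpha|+2)}
=\Psi_0(x)+\Psi(x),
\]
where $\Psi_0$ collects the terms with $\alpha=0$, and
\[
G(\la,U)=\int_U\bigl(\la-\Psi^*(x)^2\bigr)_+^{n/2}dx.
\]
Helffer and Mohamed \cite{HM} showed that the spectrum is discrete exactly
when $\Psi^*\to+\infty$ at infinity. Mohamed and Nourrigat \cite{MN} bounded
$N(\la)$ from both sides in terms of $G$; see also \cite{Sh}. Boyarchenko
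and Levendorskii \cite{BL} proposed conjectural formulas for the leading
term, checked them on examples, and proved one general asymptotic theorem
\cite[Theorem 4.9]{BL}. It says that if the region where $\Psi$ is
comparable with $\Psi^*$ contributes little to $G$, then the leading term
is given by $F$ with that region removed. Our purpose is to reprove this
theorem. We do not address the conjectures.

\subsection{}
The proof in \cite{BL}, which is the only one we know of, is variational.
It constructs a $\la$-dependent partition of unity for a slowly varying
metric and applies the IMS formula. On each cell it changes the gauge,
freezes the fields, and repeats the Dirichlet estimates of \cite{CdV}. The
errors are controlled by the inequality $H\ge c(\Psi^*)^2$ of \cite{HM,MN}
and by a localized version of the upper bound of \cite{MN}.

None of these steps or results is needed below. Translations and dilations
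act on the finite dimensional cone of polynomial fields of bounded degree.
Hence $N(\la)$ is exactly the integral of a single function on this cone,
the spectral function at the origin, along a rescaled orbit. Freezing the
fields amounts to the semicontinuity of this function. The regions that
should not contribute are removed by the Schur test for the heat kernel,
whose $L^1$ norm is less than $1$ unless the field vanishes identically.
Each error is a small multiple of $N(\la)$ itself, so no a priori upper
bound for $N(\la)$ is required. The outside results used are the standard
facts listed in \S\ref{ss:facts}.

\subsection{}
Heat kernels and path integrals have long been used in this subject. See
\cite{Si2} for degenerate electric potentials, and \cite{Ta,Ma,Ar} for
magnetic fields. Convergence of rescaled heat kernels to model kernels
underlies the sub-Riemannian Weyl laws of \cite{CHT}. The idea of studying a
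polynomial operator together with its translates, dilates and their limits
comes from \cite{HN,HM}. Lemma \ref{l:strict} is a parabolic form of the
known equality case of the diamagnetic inequality (cf.\ \cite{He}), and
cancellation in the magnetic path integral was used for spectral lower
bounds in \cite{Ue}. Inequality \eqref{e:weak} is a weak form of the
inequality of \cite{HM,MN}. The measures in Theorem \ref{t:limit} are a
weighted variant of the scaling construction of \cite{BL}. Our contribution
is the argument of Section \ref{s:proof}, which combines these ideas.

\subsection{}
Section \ref{s:main} contains the statements, and Section \ref{s:proof} the
complete proof of the general theorem. The rest of the paper consists of
further applications of the same lemmas. We recover the classical formulas
for quasi-homogeneous fields in Section \ref{s:classical}, and the examples
of \cite{BL} in Section \ref{s:examples}. Appendix \ref{s:reps} proves the
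theorem of \cite{BL} that relates the operators \eqref{e:H} to unitary
representations.

\subsection{Notation and terminology}
We write $|v_k|$ for the volume of the unit ball of $\R^k$, with $|v_0|=1$,
and $\meas$ for Lebesgue measure. The expression $s_+^0$ means $1$ for
$s\ge0$ and $0$ for $s<0$; the choice at $s=0$ does not affect Theorem
\ref{t:main}. The free heat kernel is
$g_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/4t}$. Weak convergence of measures is
tested on continuous functions with compact support.

\section{Main results}\label{s:main}

\subsection{Weak and intermediate degeneration}
For $d>1$, set
\[
W_{-d}=\{x\mid\Psi(x)\le d^{-1}\Psi^*(x)\},\qquad W_d=\R^n\setminus W_{-d}.
\]

\begin{thm}[{\cite[Theorem 4.9]{BL}}]\label{t:main}
Suppose that $\Psi^*(x)\to+\infty$ as $|x|\to\infty$, and that for some
function $M(\la)\to+\infty$ and every $C>0$,
\begin{equation}\label{e:hyp}
G(C\la,W_{M(\la)})=o\bigl(G(\la,\R^n)\bigr)\quad\text{as }\la\to+\infty.
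\end{equation}
\begin{enumerate}[(a)]
\item There is a function $\eps=\eps(\la)\to0$ such that for every $d>1$
and all sufficiently large $\la$,
\begin{equation}\label{e:main}
(1-\eps)F\bigl((1-\eps)\la,W_{-d}\bigr)\le N(\la)\le
(1+\eps)F\bigl((1+\eps)\la,W_{-d}\bigr).
\end{equation}
\item If moreover $F((1+\eps)\la,W_{-d})\sim F(\la,W_{-d})$ for every
function $\eps(\la)\to0$, then $N(\la)\sim F(\la,W_{-d})$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{BL} the sets $W_{-d}$ are defined for $d\gg1$, while the theorem
reads ``$d>0$''. The range $d>1$ is the largest possible. For $d\le1$ one
would have $W_{-d}=\R^n$, and $F(\la,\R^n)$ can be infinite under
\eqref{e:hyp}; see Remark \ref{r:d}.
\end{rem}

\subsection{Rescaled fields and their limits}
Fix a bound $m$ for the degrees. A \emph{field} is a pair $p=(B,V)$, where
$B$ is a closed $2$-form and $V\ge0$ is a function, both polynomial of
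degree at most $m$. Fields form a closed cone $\cP$ in a finite dimensional
vector space. On that space let $|p|$ be the value at $x=0$ of the function
$\Psi^*$ built from $p$. The function $|p|$ is continuous, vanishes only at
$0$, and has compact sublevel sets. Denote by $p^\circ$ the constant field
with value $p(0)$, and put
\[
p_{x,\la}(y)=\la^{-1}p(x+\la^{-1/2}y)\qquad(x\in\R^n,\ \la>0),
\]
the formula being applied to $V$ and to each $b_{jk}$. Then
$p_{x,\la}\in\cP$, and
\begin{equation}\label{e:norm}
|p_{x,\la}|=\la^{-1/2}\Psi^*(x),\qquad
|p_{x,\la}-p_{x,\la}^\circ|=\la^{-1/2}\Psi(x).
\end{equation}

Let $H_p$ be the operator \eqref{e:H} in the Poincar\'e gauge, so that $a$
is a polynomial depending linearly on $p$. Let $\sg(p,s,x)$ be its spectral
function, that is, the value at $(x,x)$ of the continuous kernel of
$\Pi_s$. We abbreviate $\sg(p,s,0)$ to $\sg(p,s)$. The following by-product
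of the proof applies to strong degeneration as well.

\begin{thm}\label{t:limit}
Let $p\in\cP$ and $f(\la)=\la^\alpha(\log\la)^\beta$. Suppose that the
measures
\[
\mu_\la(A)=\la^{n/2}f(\la)^{-1}\meas\{x\mid p_{x,\la}\in A\}
\]
on $\cP$ are finite on compact sets and converge weakly, as
$\la\to+\infty$, to a measure $\mu_0$ that is finite on compact sets. Then
\[
\lim_{\la\to+\infty}\frac{N(\la,H_p)}{f(\la)}
=\int_\cP\sg(q,1)\,d\mu_0(q)<\infty.
\]
\end{thm}

\subsection{Standard facts}\label{ss:facts}
Apart from the smoothness of solutions of parabolic equations with smooth
coefficients, we use the following.

\smallskip\noindent
(F1) \emph{The Feynman--Kac--It\^o formula} (\cite[\S15]{Si1},
\cite[\S1.2]{BLM}). The operator $e^{-tH_p}$ has the kernel
\[
K_p(t;x,y)=g_t(x-y)\,\mathbb E\exp\Bigl(i\int_0^ta(\omega)\circ d\omega
-\int_0^tV(\omega(s))\,ds\Bigr),
\]
where $\omega$ is the Brownian bridge from $x$ to $y$ for the generator
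$\Delta$. This kernel is continuous in $(t,x,y)$, is Hermitian, and
satisfies the semigroup identity pointwise. In particular,
$|K_p(t;x,y)|\le g_t(x-y)$.

\smallskip\noindent
(F2) \emph{The spectral function} \cite[\S1.2]{BLM}. The function
$\sg(p,s,x)$ is well defined, nondecreasing and right continuous in $s$,
and zero for $s<0$. For $t>0$ and measurable $U\subset\R^n$,
\[
\int e^{-ts}\,d_s\sg(p,s,x)=K_p(t;x,x),\qquad
\int_U\sg(p,s,x)\,dx=\|\mathbf 1_U\Pi_s\|_{\mathrm{HS}}^2 .
\]

\smallskip\noindent
(F3) \emph{Mehler's formula} \cite[\S15]{Si1}. Let $q=(B,V)$ be constant.
In orthonormal coordinates $(y^0,y^1,\dots,y^r)\in\R^{n-2r}\times(\R^2)^r$
that make $B$ block diagonal,
\[
|K_q(t;0,y)|=\frac{e^{-tV-|y^0|^2/4t}}{(4\pi t)^{n/2-r}}
\prod_{j=1}^r\frac{b_j}{4\pi\sinh tb_j}
\exp\Bigl(-\frac{b_j|y^j|^2}{4\tanh tb_j}\Bigr).
\]

\smallskip\noindent
(F4) \emph{The continuity theorem} \cite[XIII.1]{Fe}. Consider measures on
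$[0,\infty)$ whose Laplace transforms are finite for $t>0$. Such a measure
is determined by its transform. If the transforms of a sequence converge
pointwise to that of a given measure, then the distribution functions
converge to its distribution function at each continuity point.

\section{Proof of the general theorem}\label{s:proof}

\subsection{Dependence on the field}
Introduce
\[
w(p,t,x)=\int_{\R^n}|K_p(t;x,y)|\,dy,\qquad w(p,t)=w(p,t,0).
\]
By (F1), $w\le1$. The semigroup identity then shows that $w$ is
nonincreasing in $t$. The substitution $y\mapsto x+\la^{-1/2}y$, followed
by a gauge transformation, turns $H_p$ into $\la H_{p_{x,\la}}$. Gauge
transformations change neither $\sg$ nor $|K|$, so
\begin{equation}\label{e:scale}
\sg(p,s\la,x)=\la^{n/2}\sg(p_{x,\la},s),\qquad
w(p,t/\la,x)=w(p_{x,\la},t).
\end{equation}
In particular, (F2) gives the exact formula
\begin{equation}\label{e:exact}
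N(s\la,H_p)=\la^{n/2}\int_{\R^n}\sg(p_{x,\la},s)\,dx .
\end{equation}

For a constant field $q=(B,V)$, put $E(q)=V+b_1+\dots+b_r$. This function
is continuous, since $2\sum b_j$ is the trace norm of $B$. Also
$|b_{jk}|\le E(q)$, whence
\begin{equation}\label{e:E}
|q|\le(n^2+1)E(q)^{1/2}.
\end{equation}

\begin{lem}\label{l:cont}
Let $s,t>0$.
\begin{enumerate}[(a)]
\item On $\cP$, the function $w(\cdot,t)$ is continuous, $\sg(\cdot,s)$ is
upper semicontinuous, and $\sg(\cdot,s-0)$ is lower semicontinuous.
\item $\sg(p,s)\le s^{n/2}$ for all $p\in\cP$.
\item If $q=(B,V)$ is constant, then $\sg(q,s)=\nu_B(s-V)$ and
$w(q,t)\le2^ne^{-tE(q)}$. In particular, $\sg(q,s)$ is zero for $s<E(q)$
and positive for $s>E(q)$.
\item There is $c>0$ such that $\sg(p,1)\ge c$ whenever $|p|\le c$.
\end{enumerate}
\end{lem}

\begin{proof}
The exponent in (F1) is linear in $p$ and has nonpositive real part. By
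dominated convergence, $K_p(t;0,y)$ and $w(p,t)$ are continuous in $p$. If
$p_k\to p$, then (F2) and (F4) give $\sg(p_k,s')\to\sg(p,s')$ at all
continuity points $s'$ of $\sg(p,\cdot)$. Letting $s'$ tend to $s$ from
either side, we obtain (a). Part (b) follows from
$\sg(p,s)\le eK_p(1/s;0,0)\le e(s/4\pi)^{n/2}$.

Since $\sum_{k\ge0}e^{-t(2k+1)b}=1/(2\sinh tb)$ and
$|v_k|\Gamma(k/2+1)=\pi^{k/2}$, the Laplace transform of $d_s\nu_B(s-V)$ is
the right-hand side of (F3) at $y=0$. Integration of (F3) in $y$ gives
$w(q,t)=e^{-tV}\prod_j(\cosh tb_j)^{-1}$. This proves (c). Finally, (d)
follows from (a), because $\sg(0,1-0)>0$.
\end{proof}

\subsection{Localization of eigenfunctions}

\begin{lem}\label{l:strict}
If $p\in\cP$ and $p\ne0$, then $w(p,1)<1$.
\end{lem}

\begin{proof}
Suppose that $w(p,1)=1$. Then $w(p,t)=1$ for $0<t<1$. Hence the smooth
solution $u(t,y)=K_p(t;y,0)$ of $(\dd_t+H_p)u=0$ satisfies $|u|=g_t$ on
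$(0,1)\times\R^n$. This set is simply connected, so $u=e^{i\phi}g_t$ with
$\phi$ smooth and real. Since $(\dd_t-\Delta)g_t=0$,
\[
0=\operatorname{Re}\bigl(e^{-i\phi}(\dd_t+H_p)u\bigr)
=\bigl(|a+\nabla\phi|^2+V\bigr)g_t .
\]
Thus $V=0$ and $a$ is a gradient, that is, $p=0$.
\end{proof}

By compactness, $\theta=\max\{w(q,1)\mid q\in\cP,\ |q|=1\}$ is less than
$1$. Put $C_0=(1-\theta)^{-1}$.

\begin{lem}\label{l:local}
Let $p\in\cP$, and assume that all the sets $\{\Psi^*\le\rho\}$ have finite
measure. Then $H_p$ has discrete spectrum, and for all $\la,R,T>0$ and
measurable $Z\subset\R^n$,
\begin{align}
\int_{\Psi^*>R\sqrt\la}\sg(p,\la,x)\,dx&\le C_0R^{-2}N(\la),\label{e:tail}\\
\int_Z\sg(p,\la,x)\,dx&\le e^T\sup_{x\in Z}w(p_{x,\la},T)\cdot N(\la).
\label{e:forb}
\end{align}
\end{lem}

\begin{proof}
The symmetry of $|K_p|$ and the inequality
$2|u(x)u(y)|\le|u(x)|^2+|u(y)|^2$ give the Schur test
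\begin{equation}\label{e:schur}
\langle e^{-tH_p}u,u\rangle\le\int w(p,t,x)|u(x)|^2dx .
\end{equation}
Let $t=\rho^{-2}$. If $\Psi^*(x)>\rho$, then
$w(p,t,x)\le w(p,\Psi^*(x)^{-2},x)\le\theta$ by \eqref{e:scale} and
\eqref{e:norm}. As $w\le1$ everywhere, for $u$ in the domain of $H_p$ we get
\begin{equation}\label{e:weak}
(1-\theta)\int_{\Psi^*>\rho}|u|^2dx\le\langle(1-e^{-tH_p})u,u\rangle
\le\rho^{-2}\langle H_pu,u\rangle .
\end{equation}
Therefore $\mathbf 1_{\{\Psi^*\le\rho\}}\Pi_\la\to\Pi_\la$ in norm as
$\rho\to\infty$. The operators on the left are Hilbert--Schmidt by (F2),
\eqref{e:scale} and Lemma \ref{l:cont}(b). So the projection $\Pi_\la$ is
compact, and $N(\la)<\infty$.

Let $u$ be a normalized eigenfunction with eigenvalue at most $\la$. By
\eqref{e:weak}, $\int_{\Psi^*>R\sqrt\la}|u|^2\le C_0R^{-2}$. Next put
$v=\mathbf 1_Zu$ and $t=T/\la$. The spectral theorem, \eqref{e:schur} and
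\eqref{e:scale} give
\[
e^{-T}\|v\|^4=e^{-T}|\langle v,u\rangle|^2\le\langle e^{-tH_p}v,v\rangle
\le\|v\|^2\sup_{x\in Z}w(p_{x,\la},T),
\]
so $\int_Z|u|^2\le e^T\sup_Zw(p_{x,\la},T)$. Sum these two bounds over an
orthonormal eigenbasis of the range of $\Pi_\la$.
\end{proof}

\subsection{Comparison with constant fields}

\begin{lem}\label{l:compare}
Let $0<\eps<1$ and $R>0$, and choose $T$ with $2^ne^{-\eps T/2}<\eps$.
There is $\delta>0$ such that every $p\in\cP$ with $|p|\le R$ and
$|p-p^\circ|\le\delta$ has the following properties:
\begin{enumerate}[(a)]
\item $(1-\eps)\sg(p^\circ,1-\eps)\le\sg(p,1)$;
\item either $\sg(p,1)\le(1+\eps)\sg(p^\circ,1+\eps)$, or
$w(p,T)\le\eps e^{-T}$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness, it suffices to prove (a) and (b) for all large $k$ when
$p_k$ tends to a constant field $q$. In that case $p_k^\circ\to q$ too. We
apply Lemma \ref{l:cont}(a),(c).

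If $E(q)>1-\eps$, the left side of (a) is eventually zero. Otherwise
$A=\sg(q,1-\eps/2)$ is positive, and (a) follows from
\[
\limsup\sg(p_k^\circ,1-\eps)\le A\le\liminf\sg(p_k,1).
\]
If $E(q)\ge1+\eps/2$, then $w(p_k,T)\to w(q,T)<\eps e^{-T}$. Otherwise
$A'=\sg(q,1+\eps/2)$ is positive, and (b) follows from
\[
\limsup\sg(p_k,1)\le A'\le\liminf\sg(p_k^\circ,1+\eps).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $p$ be the field of $H$. Fix $d>1$ and $0<\eps<1/8$. Choose $R$ so that
$C_0R^{-2}\le\eps$ and $R\ge(n^2+1)d/(d-1)$, and take $T,\delta$ from Lemma
\ref{l:compare}. With $c$ as in Lemma \ref{l:cont}(d), put
\[
X=\{x\mid\Psi^*(x)\le R\sqrt\la\},\qquad M=M(c^2\la).
\]
By \eqref{e:exact} and \eqref{e:norm},
\[
N(\la)\ge c\la^{n/2}\meas\{\Psi^*\le c\sqrt\la\}\ge c^{1-n}G(c^2\la,\R^n).
\]
Hence \eqref{e:hyp}, applied at $c^2\la$, shows that for large $\la$
\begin{equation}\label{e:bad}
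\la^{n/2}\meas(X\cap W_M)\le G\bigl((R^2+1)\la,W_M\bigr)\le\eps N(\la).
\end{equation}
For large $\la$ we also have $M\ge\max(d,R/\delta)$. Then
$W_{-M}\subset W_{-d}$, and by \eqref{e:norm} Lemma \ref{l:compare} applies
to $p_{x,\la}$ for every $x\in X\cap W_{-M}$. By Lemma \ref{l:cont}(c) and
the homogeneity of $\nu$,
\begin{equation}\label{e:F}
F(s\la,U)=\la^{n/2}\int_U\sg(p_{x,\la}^\circ,s)\,dx .
\end{equation}

\smallskip\noindent
\emph{Lower bound.} Take $s=1-\eps$ and $U=W_{-d}$ in \eqref{e:F}. Where
the integrand is nonzero, $E(p^\circ_{x,\la})\le1$, and \eqref{e:E} gives
$\Psi^*(x)\le\frac d{d-1}\Psi_0(x)\le R\sqrt\la$. So only points of $X$
contribute. On $X\cap W_{-M}$ use Lemma \ref{l:compare}(a) and
\eqref{e:exact}. On $X\cap W_M$ use Lemma \ref{l:cont}(b) and
\eqref{e:bad}. The result is
\[
(1-\eps)F\bigl((1-\eps)\la,W_{-d}\bigr)\le(1+\eps)N(\la).
\]

\smallskip\noindent
\emph{Upper bound.} Take $s=1$ in \eqref{e:exact}. Each of the sets
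\[
\R^n\setminus X,\qquad X\cap W_M,\qquad
\{x\mid w(p_{x,\la},T)\le\eps e^{-T}\}
\]
contributes at most $\eps N(\la)$, by \eqref{e:tail}, \eqref{e:bad} and
\eqref{e:forb} respectively. All remaining points lie in $W_{-d}$ and
satisfy the first alternative of Lemma \ref{l:compare}(b). Therefore
\[
(1-3\eps)N(\la)\le(1+\eps)F\bigl((1+\eps)\la,W_{-d}\bigr).
\]

Since $F$ is monotone in $\la$, these bounds imply \eqref{e:main} with
$8\eps$ in place of $\eps$. Now choose $\la_k\uparrow\infty$, $k\ge2$, so
that \eqref{e:main} holds with $\eps=1/k$ for $\la\ge\la_k$ and for the two
values $d=1+1/k$ and $d=k$. It then holds for all intermediate $d$, because
$W_{-d}$ decreases with $d$. The function equal to $1/k$ on
$[\la_k,\la_{k+1})$ proves (a). Part (b) follows by applying its hypothesis
to $\pm\eps(\la)$.\qed

\section{Classical formulas}\label{s:classical}

\subsection{Passage to the limit measure}

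\begin{proof}[Proof of Theorem \ref{t:limit}]
Let $\kappa=\int\sg(q,1)\,d\mu_0$. Lemma \ref{l:local} applies, because
$\mu_\la$ is finite on compact sets. By \eqref{e:exact} and \eqref{e:tail},
\[
(1-C_0R^{-2})\frac{N(\la)}{f(\la)}\le\int_{|q|\le R}\sg(q,1)\,d\mu_\la(q).
\]
On the right we integrate a bounded upper semicontinuous function with
compact support. So the upper limit is at most
$\int_{|q|\le R}\sg(q,1)\,d\mu_0$, which is finite. As $R$ is arbitrary,
$\limsup N(\la)/f(\la)$ is finite and at most $\kappa$.

For $s>1$, \eqref{e:exact} and lower semicontinuity give
\[
\liminf\frac{N(s\la)}{f(\la)}\ge\int\sg(q,s-0)\,d\mu_0(q)\ge\kappa .
\]
Thus $\liminf N(\la)/f(\la)\ge s^{-\alpha}\kappa$. Let $s\downarrow1$.
\end{proof}

\begin{cor}\label{c:subst}
Let $x=x(z,\la)$, $\la\ge1$, be diffeomorphisms of $\R^n$ with
$dx=\la^\gamma dz$. Suppose that $p_{x,\la}\to q_z$ for each $z$, and that
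for each $R$ the sets $\{z\mid|p_{x,\la}|\le R\}$ lie in a set of finite
measure independent of $\la$. Then
\[
\la^{-n/2-\gamma}N(\la,H_p)\to\int_{\R^n}\sg(q_z,1)\,dz<\infty .
\]
\end{cor}

\begin{proof}
Take $f(\la)=\la^{n/2+\gamma}$. By dominated convergence, $\mu_\la$ tends
weakly to the image of $dz$ under $z\mapsto q_z$.
\end{proof}

In all our applications $q_z\to0$ as $z\to0$, so the limit is positive by
Lemma \ref{l:cont}(d).

\subsection{Quasi-homogeneous fields}
The next statement contains \cite[Theorem 4.11]{BL}, which is the case
$B=0$.

\begin{prop}
Let $\delta_\la z=(\la^{\gamma_1}z_1,\dots,\la^{\gamma_n}z_n)$ with all
$\gamma_j>0$. If $p(\delta_\la z)=\la p(z)$, and all the sets
$\{\Psi_0\le R\}$ have finite measure, then $N(\la,H_p)\sim F(\la,\R^n)$.
\end{prop}

\begin{proof}
For $x=\delta_\la z$, the field
$p_{x,\la}(y)=p(z+\la^{-1/2}\delta_\la^{-1}y)$ tends to the constant field
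$p(z)=p^\circ_{x,\la}$, and $|p_{x,\la}|\ge\Psi_0(z)$. Apply Corollary
\ref{c:subst} and compare with \eqref{e:F}.
\end{proof}

\section{Examples with degenerate potentials}\label{s:examples}

\subsection{Strong degeneration}
Suppose that $q$ is given in a gauge independent of $y_n$. The Fourier
transform in $y_n$ decomposes the operator into operators $H_q(\xi)$ in
$L^2(\R^{n-1})$, and
\begin{equation}\label{e:fiber}
\int_{\R^{n-1}}\sg\bigl(q,1,(u,0)\bigr)\,du
=\frac1{2\pi}\int_\R N\bigl(1,H_q(\xi)\bigr)\,d\xi .
\end{equation}
Indeed, by (F2) and Plancherel's theorem both sides equal
$\|\mathbf 1_{\{0<y_n<1\}}\Pi_1\|^2_{\mathrm{HS}}$. When $n=2$ and $V=0$, we
identify a field with $b=b_{12}$. The following formulas are those of
\cite[\S3.1, \S5.1, \S5.3]{BL}.

\begin{prop}
The integrals below converge, and the following hold.
\begin{enumerate}[(a)]
\item If $b=x_1^2-x_2$, then
\[
N(\la)\sim\frac{\la^{7/2}}\pi\int_0^\infty\!\!\int_\R
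N\Bigl(1,-\frac{d^2}{dy^2}+(\sqrt s\,y^2+\xi)^2\Bigr)d\xi\,ds .
\]
\item If $b=x_1^kx_2^l$ with $k>l\ge1$, then
\[
N(\la)\sim\frac{\la^{(k+l+2)/(2l)}}\pi\int_0^\infty\!\!\int_\R
N\Bigl(1,-\frac{d^2}{dy^2}+\Bigl(\frac{v^ly^{k+1}}{k+1}+\xi\Bigr)^2\Bigr)
d\xi\,dv .
\]
\item If $H=-\Delta+x_1^{2k}x_2^{2l}x_3^{2j}$ in $\R^3$ with
$1\le j<k\le l$, then
\[
N(\la)\sim\frac{\la^{(j+k+l+1)/(2j)}}{2\pi}\int_{\R^2}
N\bigl(1,\xi^2-\Delta_{y_1,y_2}+v^{2j}y_1^{2k}y_2^{2l}\bigr)\,d\xi\,dv .
\]
\end{enumerate}
\end{prop}

\begin{proof}
In each case we apply Corollary \ref{c:subst} and then \eqref{e:fiber}.
Note that a bound for $|p_{x,\la}|$ bounds all coefficients of $p_{x,\la}$.

(a) Put $x_1=\la^{3/2}v$ and $x_1^2-x_2=\la u$. Then $\gamma=5/2$ and
\[
p_{x,\la}=u+2vy_1+\la^{-2}y_1^2-\la^{-3/2}y_2\to u+2vy_1 .
\]
The condition $|p_{x,\la}|\le R$ bounds $u$ and $v$. For $v\ne0$, the limit
is the translate of $2vy_1$ by $u/2v$. So the integral in $u$ equals
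$\pi^{-1}|v|\int N(1,-d^2/dy^2+(vy^2+\xi)^2)\,d\xi$. This is even in $v$,
and we set $s=v^2$.

(b) Put $x=(\la^{-1/2}u,\la^{(k+2)/(2l)}v)$. Then
$p_{x,\la}=(u+y_1)^k(v+o(1)y_2)^l$. The condition $|p_{x,\la}|\le R$ implies
$|v|^l(1+|u|^k)\le C$, and this set has finite measure because $k>l$. The
integral in $u$ is again even in $v$.

(c) Put $x=(\la^{-1/2}u_1,\la^{-1/2}u_2,\la^{(k+l+1)/(2j)}v)$. The rescaled
potential is $(u_1+y_1)^{2k}(u_2+y_2)^{2l}(v+o(1)y_3)^{2j}$. The condition
$|p_{x,\la}|\le R$ implies $v^{2j}(1+u_1^{2k})(1+u_2^{2l})\le C$, and this
set has finite measure because $k,l>j$.
\end{proof}

\subsection{Intermediate degeneration}

\begin{prop}[{\cite[Proposition 5.2]{BL}}]
If $b=x_1^kx_2^k$ with $k\ge1$, then
\[
N(\la)\sim\frac2{\pi k}\,\la^{1+1/k}\log\la\sum_{j\ge0}(2j+1)^{-1-1/k}.
\]
\end{prop}

\begin{proof}
Take $f(\la)=\la^{1+1/k}\log\la$ in Theorem \ref{t:limit}, and let
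$\tau_0=1/(2k)$, $\tau_1=1/2+1/k$. In the sector $0<x_1<x_2$, put
$x_1x_2=\la^{1/k}u$ and $x_2=\la^\tau$. The sector becomes
$0<u<\la^{2(\tau-\tau_0)}$, we have $\la\,dx=f(\la)\,du\,d\tau$, and
\[
p_{x,\la}=\bigl(u+\la^{\tau-\tau_1}y_1+u\la^{-\tau-1/2}y_2
+\la^{-1-1/k}y_1y_2\bigr)^k .
\]
Fix $(u,\tau)$. If $\tau<\tau_0$, the point eventually leaves the sector.
If $\tau_0<\tau<\tau_1$, then $p_{x,\la}$ tends to the constant $u^k$. If
$\tau>\tau_1$, then $|p_{x,\la}|\to\infty$. For $\la\ge e$, the part of the
sector where $|p_{x,\la}|\le R$ lies in a fixed set
$\{\tau\le C,\ 0<u\le Ce^{2\tau}\}$ of finite measure. By dominated
convergence, the sector contributes to $\mu_0$ the image of
$(\tau_1-\tau_0)\,du$ under $u\mapsto u^k$. The other seven sectors give the
same, up to the sign of the field. By Lemma \ref{l:cont}(c),
\[
\int\sg(q,1)\,d\mu_0=8\cdot\frac{k+1}{2k}\sum_{j\ge0}
\int_0^{(2j+1)^{-1/k}}\frac{u^k}{2\pi}\,du
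=\frac2{\pi k}\sum_{j\ge0}(2j+1)^{-1-1/k}.\qedhere
\]
\end{proof}

\begin{rem}\label{r:d}
Here $\mu_0$ is carried by nonzero constant fields, so it vanishes on each
compact set $\{|q|\le R,\ |q|\le D|q-q^\circ|\}$. Hence
$G(C\la,W_D)=o(f(\la))$ for all fixed $C,D$, whereas $G(\la,\R^2)/f(\la)$
has a positive limit. Thus \eqref{e:hyp} holds for a sufficiently slowly
growing $M$. On the other hand, $F(\la,\R^2)=\infty$, since its integrand
does not depend on $\tau$.
\end{rem}

\appendix
\section{Representation theory}\label{s:reps}

Lemma \ref{l:local} also replaces the discreteness criterion that is quoted
in the proof of \cite[Theorem 2.1]{BL}. In this appendix $a$ is a
polynomial, and $V$ need only be bounded below. Call $v\in\R^n\setminus\{0\}$
an \emph{invariant direction} if $V$ and $B$ are constant along all lines
parallel to $v$.

\begin{lem}\label{l:dir}
If $v$ is an invariant direction, then after a polynomial gauge
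transformation $a$ is invariant under translations along $v$, and the
spectrum of $H$ is not discrete. If there is no invariant direction, then
each $x_j$ is a polynomial in the functions $\dd^\alpha V$,
$\dd^\alpha b_{kl}$, and the spectrum is discrete.
\end{lem}

\begin{proof}
In the first case the $1$-form $(v\cdot\nabla)a$ is closed, so it equals
$\nabla(v\cdot\nabla\phi)$ for a polynomial $\phi$. Replace $a$ with
$a-\nabla\phi$. Translations by $sv$ now commute with $H$ and tend weakly to
$0$ as $s\to\infty$. So $H$ has no nonzero finite dimensional eigenspace.

In the second case, let $\mathcal A$ be the unital algebra generated by the
listed functions. It is stable under differentiation. Choose linear
coordinates in which the linear forms in $\mathcal A$ are spanned by
$x'=(x_1,\dots,x_k)$. Suppose that $P\in\mathcal A\setminus\R[x']$ has least
degree. All first derivatives of $P$ lie in $\R[x']$. For $j>k$ this gives
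$\nabla\dd_jP=\dd_j\nabla P=0$, so $c_j=\dd_jP$ is constant. Then
$P-\sum_{j>k}c_jx_j\in\R[x']$, so $\sum_{j>k}c_jx_j$ is a nonzero linear
form in $\mathcal A$, a contradiction. Thus $\mathcal A=\R[x']$, and $k=n$
because there is no invariant direction. Consequently the sublevel sets of
$\Psi^*$ are bounded. Apply Lemma \ref{l:local} after adding a constant to
$V$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.1]{BL}}]
\leavevmode
\begin{enumerate}[(a)]
\item Let $\fg$ be a real nilpotent Lie algebra generated by
$L_0,\dots,L_N$, with $\R L_0+[\fg,\fg]$ abelian. Each irreducible unitary
representation of $\exp\fg$ can be realized in $L^2(\R^n)$, $n\le N$, so
that $\fg$ acts by polynomial differential operators of order at most $1$,
and $\R L_0+[\fg,\fg]$ acts by multiplications. The element
$S=-\sum_{j=1}^NL_j^2-iL_0$ acts as a Schr\"odinger operator with polynomial
potentials. Its spectrum is discrete if the image of $-iL_0$ is bounded
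below.
\item For an operator \eqref{e:H}, let $\fg_H$ be the Lie algebra generated
by $iV$ and the $\dd_j+ia_j$. Its action on $L^2(\R^n)$ integrates to a
unitary representation of $\exp\fg_H$. This representation is irreducible
exactly when $H$ has discrete spectrum.
\end{enumerate}
\end{thm}

The change of gauge allowed in \cite{BL} in part (b) is thus unnecessary.

\begin{proof}
(a) By Kirillov's theorem \cite{Ki}, there is $f\in\fg^*$ such that the
representation is induced from the character $\exp Y\mapsto e^{if(Y)}$ of
$\exp\fh$, for any subalgebra $\fh$ that is a maximal isotropic subspace
for $f([\cdot,\cdot])$. As in \cite{BL}, take a maximal isotropic subspace
$\fh\supset\R L_0+[\fg,\fg]$; it is an ideal. An orthogonal change of
$L_1,\dots,L_N$ preserves $S$. So we may assume that $L_1,\dots,L_n$ form a
basis modulo $\fh$ and that $L_{n+1},\dots,L_N\in\fh$.

Identify $\exp\fh\backslash\exp\fg$ with $\R^n$ by means of
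$s(x)=\exp\sum_{j\le n}x_jL_j$. For $X\in\sum_{j\le n}v_jL_j+\fh$, the
Campbell--Hausdorff formula gives $s(x)\exp tX=\exp Z(x,t)\cdot s(x+tv)$,
where $Z$ is an $\fh$-valued polynomial. Hence $X$ acts as
$v\cdot\nabla+iP_X$ with $P_X$ a real polynomial. So $S$ has the form
\eqref{e:H} with $V=P_{L_0}+\sum_{j>n}P_{L_j}^2$. Suppose that $P_{L_0}$ is
bounded below and that $v$ is an invariant direction. On each line parallel
to $v$, the polynomials $P_{L_0}$ and $P_{L_j}$, $j>n$, are bounded, hence
constant. In the gauge of Lemma \ref{l:dir}, translations along $v$ then
commute with the representation, which contradicts irreducibility. By the
same lemma, the spectrum is discrete.

(b) The semidirect product of $\R^n$ with the space of real polynomials of
degree at most $m$ acts unitarily by $u\mapsto e^{iP}u(\cdot+v)$. For large
$m$ its Lie algebra contains $\fg_H$, which gives the representation. If
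there is an invariant direction, Lemma \ref{l:dir} shows that the
representation is reducible and the spectrum is not discrete.

Otherwise the spectrum is discrete. A bounded operator commuting with the
representation commutes with all bounded Borel functions of the
$\dd^\alpha V$ and $\dd^\alpha b_{kl}$, hence, by Lemma \ref{l:dir}, with all
multiplication operators. So it is itself multiplication by a function.
Every $v\in\R^n$ is the translation part of some element of the group, so
this function is constant almost everywhere. Hence the representation is
irreducible.
\end{proof}

\end{document}
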